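\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\step}[2]{\medskip\noindent{\bf step #1} #2\par\smallskip}

\title{A short proof of the blow up of the critical norm for radial $L^2$ super critical nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u(t)\in\dot H^{s_c}\cap\dot H^1$ be a radial solution of $iu_t=-\Delta u-|u|^{p-1}u$ in dimension $N\geq3$, with critical regularity $0<s_c<1$, which blows up at a finite time $T$. Merle and Rapha\"el proved that its scale invariant $L^{p_c}$ norm grows at least like some power of $|\log(T-t)|$. We give a short proof, based on a single continuity argument for one weighted $L^2$ norm. It yields
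$$|u(t)|_{L^{p_c}}\geq c\,|\log(T-t)|^{1/p_c},\qquad |u(t)|_{\dot H^{s_c}}\geq c\,|\log(T-t)|^{1/2},$$
which are the rates of self similar blow up.
\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}

This paper concerns the focusing Schr\"odinger equation
\begin{equation}\label{nls}
iu_t=-\Delta u-|u|^{p-1}u,\qquad u(0)=u_0,\qquad x\in\R^N,
\end{equation}
under the standing assumptions
$$N\geq3,\qquad 0<s_c=\frac N2-\frac2{p-1}<1 .$$
Thus $1+\frac4N<p<\frac{N+2}{N-2}\leq5$. Put $p_c=\frac N2(p-1)=\frac{2N}{N-2s_c}$ and $X=\dot H^{s_c}\cap\dot H^1$, so that $\dot H^{s_c}\subset L^{p_c}$ and $X\subset L^{p+1}$.

We take the local Cauchy theory \cite{CW,C} for granted. Each $u_0\in X$ generates a unique maximal solution $u\in\mathcal C([0,T),X)$, which is radial if $u_0$ is. The time $T$ is bounded from below in terms of $|u_0|_X$, and the energy
$$E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}$$
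is conserved. When $T<+\infty$ the solution is said to blow up, and $|\nabla u(t)|_{L^2}$ is then unbounded as $t\to T$ (see Appendix A).

For $R>0$ let $S_Rf(x)=R^{\frac2{p-1}}f(Rx)$. If $u$ solves the equation, so does $\tau\mapsto S_Ru(t+R^2\tau)$. The map $S_R$ preserves the $\dot H^{s_c}$ and $L^{p_c}$ norms, while
\begin{equation}\label{scaling}
|\nabla S_Rf|_{L^2}=R^{1-s_c}|\nabla f|_{L^2},\qquad E(S_Rf)=R^{2(1-s_c)}E(f).
\end{equation}

The Cauchy theory does not decide whether the invariant norms diverge at blow up. For radial solutions, Merle and Rapha\"el \cite{MR} showed that they do, with
\begin{equation}\label{MRbound}
|u(t)|_{L^{p_c}}\geq|\log(T-t)|^{\gamma}\quad\mbox{for $t$ near $T$}
\end{equation}
and some $\gamma=\gamma(N,p)>0$. Their method has since been carried over to inhomogeneous equations \cite{CF,CCF,ZO}. We know of no other proof of (\ref{MRbound}), and our purpose is to give a simpler one.

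\subsection{The strategy: reduction to a small mass criterion}

We measure the mass near the unit ball by
$$\mu(f)=\int w|f|^2,$$
where $w$ is a fixed weight with polynomial decay. Everything will follow from Proposition \ref{main}, which says:

\begin{quote}
{\it If a radial solution lives on a time interval of length one, has energy at most $\e$, and satisfies $\mu\leq\e$ at some instant, then $|\nabla u|_{L^2}<1$ at and near that instant.}
\end{quote}

Here $\e$ depends only on $N$ and $p$. In particular it does not depend on the critical norm. Used at large scales, the criterion gives back the Liouville theorem of \cite{MR}.

\begin{Thm}[Blow up for nonpositive energy, \cite{MR}]\label{thm1}
If $u_0\in X\setminus\{0\}$ is radial and $E(u_0)\leq0$, then $T<+\infty$.
\end{Thm}

\subsection{Lower bound for the critical norms}

For a solution about to blow up, the criterion forces $\mu(S_Ru(t))>\e$ at every scale $\sqrt{T-t}\ll R\ll1$. Integration against $dR/R$ then gives the main result.

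\begin{Thm}[Lower bound for the critical norms]\label{thm2}
Let $N\geq3$ and $0<s_c<1$. There is $c=c(N,p)>0$ with the following property. If $u_0\in\dot H^{s_c}\cap\dot H^1$ is radial and the solution of (\ref{nls}) blows up at $0<T<+\infty$, then for all $t$ sufficiently near $T$,
\begin{equation}\label{bound}
|u(t)|_{L^{p_c}}\geq c\,|\log(T-t)|^{\frac1{p_c}},\qquad
|u(t)|_{\dot H^{s_c}}\geq c\,|\log(T-t)|^{\frac12}.
\end{equation}
In particular, (\ref{MRbound}) holds for every $0<\gamma<\frac1{p_c}$.
\end{Thm}

\noindent{\bf Comments on Theorem \ref{thm2}}

\medskip
{\it 1. The exponents.} For $N=p=3$ the exponent in the $L^3$ bound is $\frac13$, where \cite{MR} gives $\frac1{12}$. Starting from suitable self similar profiles, Li \cite[Theorem 1.5]{Li} has constructed $H^1$ blow up solutions whose two critical norms grow exactly at the rates in (\ref{bound}). Such profiles are known for small $s_c$ \cite{BMR} and for $N=p=3$ \cite{DS}.

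\medskip
{\it 2. What is simplified.} The proof in \cite{MR} propagates large bounds. A coupled bootstrap controls a Morrey--Campanato seminorm and a space time integral of the gradient by powers of the critical norm, and closing it requires a separate estimate of the initial momentum. One then selects a family of earlier times, transports mass from each of them, and extracts disjoint annuli. We propagate the smallness of one quantity at one scale, and need none of these constructions. The scaling lower bound on the blow up speed is not needed either. On the other hand, we do not recover the large data dispersive estimate of \cite[Proposition 1]{MR}.

\medskip
{\it 3. What is borrowed.} Two ideas come from \cite{MR}: to exploit the past of the solution through a localized virial identity, and to obtain the logarithm from mass present at many scales. The concavity of the variance goes back to Zakharov and to Glassey \cite{G}. Its localization by the radial inequality of Strauss \cite{S} is due to Ogawa and Tsutsumi \cite{OT}. Trapping the gradient by energy conservation is classical, see for instance \cite{HR}. Integrating the virial identity from a time at which the gradient is controlled also occurs in \cite[Proposition 1, step 4]{MR}; compare \cite[Section 2]{MRS}. What we add is the small mass criterion, and the observation which proves it: the variance localized at a small radius controls the oscillation of $\mu$ with a small constant.

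\medskip
Section 2 contains two inequalities for $\mu$, Section 3 the criterion, and Section 4 the deduction of the theorems. Appendix A checks two routine facts about solutions in $X$. Constants $C$ depend only on $N,p$, and constants $C_r$ may also depend on a radius $r$. Radial functions are identified with functions of $\rho=|x|$.

\section{Two estimates for the weighted mass}

Let $a=\frac{2(N-1)(p-1)}{p+3}$. From $N(p-1)=4+2s_c(p-1)$ we find
\begin{equation}\label{a}
a-2s_c=\frac{2(5-p)(1-s_c)}{p+3}>0,\qquad N-1-\frac a2=\frac{2a}{p-1}.
\end{equation}
Fix a smooth radial function $0<w\leq1$ with $w=1$ for $|x|\leq1$ and $w=|x|^{-a}$ for $|x|\geq2$. Its derivatives of order at most four are bounded by $Cw$. Since $a>2s_c$, we have $w\in L^{N/(2s_c)}$, so $\mu(f)=\int w|f|^2$ is finite and continuous on $L^{p_c}$.

\begin{Lemma}[Weighted Strauss inequality]\label{strauss}
For radial $f\in X$ and $0<r\leq1$,
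$$\int_{|x|\geq r}|f|^{p+1}\leq C_r\,\mu(f)^{\frac{p+3}4}|\nabla f|_{L^2}^{\frac{p-1}2}.$$
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{strauss}.}
For $\rho\geq r$ we have $\rho^{-a}\leq C_rw(\rho)$. Hence, by Cauchy--Schwarz and (\ref{a}),
\begin{align*}
|f(\rho)|^2\leq2\int_\rho^\infty|f||f'|\,d\sigma
&\leq C_r\,\rho^{-(N-1-\frac a2)}\int_\rho^\infty\sqrt w\,|f||f'|\,\sigma^{N-1}d\sigma\\
&\leq C_r\,w(\rho)^{\frac2{p-1}}\mu(f)^{\frac12}|\nabla f|_{L^2}.
\end{align*}
Raise this to the power $\frac{p-1}2$, multiply by $|f|^2$ and integrate over $|x|\geq r$.\done

\begin{Lemma}[Integration over scales]\label{scales}
For $f\in\dot H^{s_c}$,
$$\int_0^\infty\mu(S_Rf)^{\frac{p_c}2}\,\frac{dR}R\leq C|f|_{L^{p_c}}^{p_c},\qquad
\int_0^\infty\mu(S_Rf)\,\frac{dR}R\leq C|f|_{\dot H^{s_c}}^2 .$$
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{scales}.}
Let $h(\rho)=\min(\rho,\rho^{-1})^\delta$ with $0<\delta<\min(2s_c,a-2s_c)$, so that $w/h\in L^{N/(2s_c)}$. As $\frac{2s_c}N+\frac2{p_c}=1$, H\"older's inequality gives
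$$\mu(S_Rf)^{\frac{p_c}2}\leq C\int h^{\frac{p_c}2}|S_Rf|^{p_c}=C\int h\Big(\frac{|x|}R\Big)^{\frac{p_c}2}|f(x)|^{p_c}dx .$$
The first bound follows by Fubini, because $\int_0^\infty h^{p_c/2}\frac{d\rho}\rho<\infty$. Next, $\mu(S_Rf)=R^{-2s_c}\int w(x/R)|f|^2$, whence
$$\int_0^\infty\mu(S_Rf)\frac{dR}R=\Big(\int_0^\infty\rho^{2s_c}w(\rho)\frac{d\rho}\rho\Big)\int\frac{|f|^2}{|x|^{2s_c}} .$$
The first factor is finite since $0<2s_c<a$. The second is at most $C|f|_{\dot H^{s_c}}^2$ by Hardy's inequality \cite{H}, which is valid for $0<s_c<\frac N2$.\done

\section{The main Proposition}

\begin{Prop}[Small mass criterion]\label{main}
There is $\e=\e(N,p)>0$ with the following property. Let $J\ni0$ be a compact interval of length at least $1$, and let $v\in\mathcal C(J,X)$ be a radial solution of $iv_\tau=-\Delta v-|v|^{p-1}v$ with
$$E(v)\leq\e,\qquad\mu(v(0))\leq\e .$$
Then $|\nabla v(\tau)|_{L^2}<1$ for all $\tau\in J\cap[-\e,\e]$.
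\end{Prop}

Besides energy conservation, the proof uses only the classical virial identities. If $\phi$ is smooth, radial and compactly supported, or if $\phi=w$, then (see Appendix A)
\begin{align}
\frac d{d\tau}\int\phi|v|^2&=2\,\mathrm{Im}\int\overline v\,\nabla\phi\cdot\nabla v,\label{vir1}\\
\frac{d^2}{d\tau^2}\int\phi|v|^2&=4\int\phi''|\nabla v|^2-\int\Delta^2\phi\,|v|^2-\frac{2(p-1)}{p+1}\int\Delta\phi\,|v|^{p+1}.\label{vir2}
\end{align}
Fix a smooth, radial, compactly supported $\psi\geq0$ with $\psi=\frac{|x|^2}2$ for $|x|\leq1$ and $\psi''\leq1$ everywhere. One may take $\psi(\rho)=\eta(\rho/L)\int_0^\rho\sigma\eta(\sigma)d\sigma$, where $L$ is large and $\eta$ is smooth, nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\medskip
\noindent{\bf Proof of Proposition \ref{main}.}
We use two parameters in $(0,1)$. First $r$ is chosen small in terms of $N,p$, and then $\e$ is chosen small in terms of $r,N,p$. Constants written $C$ depend on neither. Let $\psi_r(x)=r^2\psi(x/r)$ and
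$$g(\tau)=|\nabla v(\tau)|_{L^2},\qquad m(\tau)=\mu(v(\tau)),\qquad V(\tau)=\int\psi_r|v(\tau)|^2 .$$
Let $I$ be the largest interval with $0\in I\subset J$ on which $m\leq2\e$. It is compact, and $m=2\e$ at any endpoint of $I$ beyond which $J$ continues. We have $\psi_r\leq Cr^2w$ and $|\nabla\psi_r|^2+|\nabla w|^2\leq Cw$. With (\ref{vir1}) and Cauchy--Schwarz, this gives
\begin{equation}\label{first}
0\leq V\leq Cr^2\e,\qquad|V'|+|m'|\leq C\sqrt\e\,g\qquad\mbox{on }I.
\end{equation}
Since $\frac{p+3}4>1$ and $\frac{p-1}2<2$, Lemma \ref{strauss} gives
\begin{equation}\label{ext}
\int_{|x|\geq r}|v|^{p+1}\leq C_r\e g^2\qquad\mbox{at every time in $I$ at which }g\geq1.
\end{equation}

\step{1}{The function $g$ does not take the value $1$ on $I$.}

Suppose $g=1$ at some time in $I$. By H\"older and the embedding $\dot H^1\subset L^{\frac{2N}{N-2}}$, we then have $\int_{|x|\leq r}|v|^{p+1}\leq Cr^\beta$, where $\beta=N-\frac{(N-2)(p+1)}2>0$. With (\ref{ext}),
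$$\frac12=E(v)+\frac1{p+1}\int|v|^{p+1}\leq\e+Cr^\beta+C_r\e,$$
which is false for our choice of $r$ and $\e$. By continuity, either $g>1$ throughout $I$ or $g<1$ throughout $I$. In steps 2 and 3 we assume that $g>1$ on $I$ and reach a contradiction.

\step{2}{Second derivatives.}

Let $\kappa=N(p-1)-4>0$. We claim that
\begin{equation}\label{second}
V''\leq-\frac\kappa2g^2,\qquad|m''|\leq Cg^2\qquad\mbox{on }I.
\end{equation}
We have $\psi_r''\leq1$, $|\Delta\psi_r|\leq C$, $\Delta\psi_r=N$ for $|x|\leq r$, and $|\Delta^2\psi_r|\leq C_rw$. So (\ref{vir2}), (\ref{ext}), $E(v)\leq\e$ and $g>1$ yield
\begin{align*}
V''&\leq4g^2-\frac{2N(p-1)}{p+1}\int|v|^{p+1}+C\int_{|x|\geq r}|v|^{p+1}+C_rm\\
&\leq-\kappa g^2+2N(p-1)E(v)+C_r\e g^2\;\leq\;-(\kappa-C_r\e)g^2 .
\end{align*}
The function $\Delta w$ vanishes for $|x|\leq1$, so (\ref{vir2}) with $\phi=w$ and (\ref{ext}) give
$$|m''|\leq C\Big(g^2+m+\int_{|x|\geq1}|v|^{p+1}\Big)\leq(C+C_r\e)g^2 .$$
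Both claims follow for $\e$ small in terms of $r$.

\step{3}{The variance controls the oscillation of the mass.}

Let $\ell$ be the length of $I$, and let $\tau_0$ be a point where $g$ attains its minimum on $I$. Since $V''\leq-\frac\kappa2g(\tau_0)^2$ and $V\geq0$ at both ends of $I$, the value of $V$ at the midpoint is at least $\frac\kappa{16}\ell^2g(\tau_0)^2$. The first bound in (\ref{first}) therefore gives
\begin{equation}\label{length}
\ell\leq\ell\,g(\tau_0)\leq Cr\sqrt\e<1,
\end{equation}
and the second then gives
$$\ell\,|V'(\tau_0)|+\ell\,|m'(\tau_0)|\leq Cr\e .$$
For $\tau\in I$ put $Q(\tau)=\int_{\tau_0}^\tau(\tau-\sigma)g(\sigma)^2d\sigma$, which is nonnegative on both sides of $\tau_0$. Apply Taylor's formula at $\tau_0$ together with (\ref{second}), first to $V\geq0$ and then to $m$:
\begin{align*}
\frac\kappa2\,Q(\tau)&\leq V(\tau_0)+\ell\,|V'(\tau_0)|\leq Cr\e,\\
|m(\tau)-m(\tau_0)|&\leq\ell\,|m'(\tau_0)|+CQ(\tau)\leq Cr\e .
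\end{align*}
Using the last bound at $\tau$ and at $0$, we get $m(\tau)\leq m(0)+Cr\e<2\e$ on all of $I$, since $r$ is small. Hence $I=J$ and $\ell\geq1$, which contradicts (\ref{length}).

\step{4}{Conclusion.}

We now know that $g<1$ on $I$. By (\ref{first}), $m\leq\e+C\e^{3/2}<2\e$ on $I\cap[-\e,\e]$. The maximality of $I$ then implies $J\cap[-\e,\e]\subset I$.\done

\section{Proof of the main theorems}

From now on $\e$ is the constant of Proposition \ref{main}.

\subsection{Proof of Theorem \ref{thm1}}

Suppose $T=+\infty$, and let $v(\tau)=S_Ru(R^2\tau)$ on $J=[0,1]$. By (\ref{scaling}), $E(v)\leq0$, and $|\nabla v(0)|_{L^2}\geq1$ for all large $R$. Proposition \ref{main} forces $\mu(S_Ru_0)>\e$ for all large $R$. This contradicts Lemma \ref{scales}.\done

\subsection{Proof of Theorem \ref{thm2}}

Fix $R_0>0$ with $R_0^2\leq\frac T2$ and $R_0^{2(1-s_c)}|E(u_0)|\leq\e$. Let $t\in[\frac T2,T)$ be so near $T$ that $R(t)=\sqrt{(T-t)/\e}$ is less than $R_0$. We claim that
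\begin{equation}\label{all}
\mu(S_Ru(t))>\e\qquad\mbox{for all }R\in[R(t),R_0].
\end{equation}
Indeed, $v(\tau)=S_Ru(t+R^2\tau)$ is a radial solution on $[-1,\tau_*)$, where $\tau_*=(T-t)/R^2\leq\e$. It has $E(v)\leq\e$ by (\ref{scaling}). If $\mu(v(0))\leq\e$, then Proposition \ref{main} with $J=[-1,\tau]$ gives $|\nabla v(\tau)|_{L^2}<1$ for every $\tau\in[0,\tau_*)$. Then $|\nabla u|_{L^2}$ is bounded on $[t,T)$, contrary to blow up. This proves (\ref{all}).

Inserting (\ref{all}) into Lemma \ref{scales}, we obtain
$$C|u(t)|_{L^{p_c}}^{p_c}\geq\e^{\frac{p_c}2}\log\frac{R_0}{R(t)},\qquad
C|u(t)|_{\dot H^{s_c}}^2\geq\e\log\frac{R_0}{R(t)} .$$
Since $\log\frac{R_0}{R(t)}\geq\frac14|\log(T-t)|$ for $t$ near $T$, this gives (\ref{bound}).\done

\section*{Appendix A: Routine facts on solutions in $\dot H^{s_c}\cap\dot H^1$}

The two facts below are standard and are used in \cite{MR} as well. We check them because our solutions need not lie in $L^2$. In this appendix, constants may depend on the solution, the time interval and $\phi$.

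\medskip
{\it 1. The blow up alternative.} Suppose that $T<+\infty$ and that $|\nabla u|_{L^2}$ is bounded on $[0,T)$. Energy conservation bounds $|u|_{L^{p+1}}$, so the equation bounds $u_t$ in $H^{-1}$. Then $u(t)-u_0$ is bounded in $H^{-1}\cap\dot H^1=H^1\subset X$, and the solution extends beyond $T$, a contradiction.

The time $T$ is also the lifespan in $\dot H^{s_c}$ alone. Otherwise $\{u(t)\}_{t<T}$ would be precompact in $L^{p_c}$, and in the inequality
$$\int|u|^{p+1}\leq K^{p+1-p_c}|u|_{L^{p_c}}^{p_c}+C\big|u\,\mathbf 1_{|u|>K}\big|_{L^{p_c}}^{p-1}|\nabla u|_{L^2}^2$$
the coefficient of $|\nabla u|_{L^2}^2$ would be uniformly small for large $K$. Energy conservation would then bound the gradient.

\medskip
{\it 2. The virial identities.} Let $\phi$ be smooth, radial and compactly supported. Let $v_k$ and $F_k$ be the convolutions of $v$ and $F=|v|^{p-1}v$ with a standard radial mollifier, so that $i\partial_\tau v_k=-\Delta v_k-F_k$. Put $P_k=2\,\mathrm{Im}\int\overline{v_k}\,\nabla\phi\cdot\nabla v_k$. Integration by parts gives
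\begin{align*}
\frac d{d\tau}\int\phi|v_k|^2&=P_k-2\,\mathrm{Im}\int\phi\,\overline{v_k}F_k,\\
P_k'&=4\int\phi''|\nabla v_k|^2-\int\Delta^2\phi\,|v_k|^2-2\,\mathrm{Re}\int\overline{F_k}\,(2\nabla\phi\cdot\nabla v_k+v_k\Delta\phi).
\end{align*}
We integrate in time and let $k\to\infty$. Since $v_k\to v$ in $X$ and $F_k\to F$ in $L^{\frac{p+1}p}$, only the term $\overline{F_k}\,\nabla\phi\cdot\nabla v_k$ needs comment.

Cauchy--Schwarz in the radial variable gives $|v|\leq C|x|^{-\frac{N-2}2}$. Hence $|F|+|F_k|\leq C|x|^{-b}$ uniformly in $k$, where $b=\frac{p(N-2)}2<\frac N2+1<N$. As $|\nabla\phi|\leq C|x|$, dominated convergence shows that $F_k\nabla\phi\to F\nabla\phi$ in $L^2$. Finally,
$$\mathrm{Re}\int\overline F\,\nabla\phi\cdot\nabla v=-\frac1{p+1}\int\Delta\phi\,|v|^{p+1},$$
because the boundary term on $|x|=\rho$ is $O(\rho^\beta)$, with $\beta>0$ as in step 1. This proves (\ref{vir1}) and (\ref{vir2}) in integrated form, and their right sides are continuous in time.

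For $\phi=w$, apply the result to $w(x)\eta(|x|/n)$. Its derivatives of order at most four are bounded by $Cw$ uniformly in $n$, so we may let $n\to\infty$ by dominated convergence.

\end{document}
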